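# AN ASYMPTOTIC SCHEME FOR SHAPE RESTRICTIONS OF EVERY ORDER, WITH NECESSARY AND SUFFICIENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

The limit theorems of Anevski and Hössjer for the greatest convex minorant of a general process are extended to convex and all higher order shape restrictions. Their truncation assumptions are replaced by one condition, which is necessary and sufficient. The limit noise is arbitrary apart from a growth bound, and need only be approached in the sense of hypographs. In convex regression with stationary errors whose sums have regularly varying variance, the local error process has a limit law if and only if the partial sums have finite-dimensional limits. For monotone and convex density estimation from subordinated Gaussian data, the limit is found for every Hermite rank $r$ and memory parameter $d$. It changes at $rd=2/3$ and $rd=4/5$, respectively.

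**1. Introduction.** Let $f$ be an unknown function on an interval $J$, with $f^{(k)}\ge0$ for a given integer $k\ge1$, and let the process $x_n$ estimate its primitive. We study, near an interior point $t_0$, estimators of the form

$$\hat f_n=\arg\min\Big\{\tfrac12\int z^2\,d\lambda_n-\int z\,dx_n:\ z^{(k)}\ge0\Big\}.\tag{1}$$

In regression, $\lambda_n$ is the design measure and $x_n$ the partial sum process. In density estimation they are Lebesgue measure and the empirical distribution function. For $k=1$ and Lebesgue measure, $\hat f_n$ is the slope of the greatest convex minorant $T(x_n)$.

Anevski and Hössjer [1] treated $k=1$ for general processes $x_n=x_{b,n}+v_n$, with $x_{b,n}$ convex and $v_n$ random. Their Theorems 1 and 2 state that

$$d_n^{-p}\big(T(x_n)(t_0)-x_n(t_0)\big)\xrightarrow{\mathcal L}T\big(A|s|^p+\tilde v(s)\big)(0),\tag{2}$$

$$d_n^{1-p}\big(T(x_n)'(t_0)-x_{b,n}'(t_0)\big)\xrightarrow{\mathcal L}T\big(A|s|^p+\tilde v(s)\big)'(0).\tag{3}$$

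They assume that on the scale $d_n$ the noise converges in law to $\tilde v$, locally uniformly (A1), and the drift converges to $A|s|^p$ (A2). They also assume two truncation conditions (A3, A4), the bound $\tilde v(s)=o(|s|^p)$ (A5) and, for (3), convergence of the slopes of truncated minorants (A6).

We prove the corresponding theorem for every $k$ and determine when it holds. The rescaled error converges to a canonical limit if and only if, on large multiples of the local scale, it is below a fixed fraction of the drift. Consistency together with a tail bound on the noise implies this condition. For $k=1$ we obtain (2) and (3) without A3, and without A6 whenever $\tilde v$ has stationary increments. The topology in A1 is weakened, and the power drift is replaced by any drift whose curvature is a doubling measure. A converse shows that convergence of the noise is necessary too.

Two applications fill gaps left in [1]. There, convex regression with dependent errors is avoided by convexifying a kernel estimate. We treat the least squares estimator itself, with no mixing condition or maximal inequality. For long range dependent density estimation, Theorem 11 of [1] covers $k=1$, $r=1$, $d<1/2$. We cover all $k$, $r$ and $d$, with no further assumption on the dependence.

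The theory for $k=1$ begins with Prakasa Rao [19], and Leurgans [15] gave an early general formulation. After [1], isotonic regression with dependent errors was developed in [2, 9, 25]. Westling and Carone [23] allowed random transformations of the domain, under a moment bound on the modulus of the noise. Mallick, Sarkar and Kuchibhotla [16] treated general drifts for independent data.

For $k=2$, Groeneboom, Jongbloed and Wellner [12, 13] constructed the "invelope" of integrated Brownian motion and proved convergence to it. Ghosal and Sen [11] treated flatter regression functions. For $k\ge3$, the limit theorem of Balabdaoui and Wellner [4] depends on a conjecture about Hermite splines, which was disproved in [3]. These results for $k\ge2$ concern independent data and Brownian limits.

Our argument is pathwise. We regard (1) as an obstacle problem of order $2k$ and show that small energy passes from each scale to the next smaller one. Local energy estimates of this kind come from elliptic theory; see in particular Bernis [5] for equations of arbitrary order. Convergence of hypographs is also an established tool [8, 20].

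Section 2 contains the general results. Sections 3 and 4 apply them to regression and density estimation, and Section 5 lists what is not covered. The deterministic estimates are in Appendix A, and the bounds for partial sums and empirical processes are in Appendices B and C.

**2. Limit distributions.** Write $I_R=[-R,R]$, and let $\|\cdot\|_I$ and $\|\cdot\|_{2,I}$ be the supremum and $L^2$ norms on $I$. A function is *$k$-convex* if its $k$th distributional derivative is a nonnegative measure. The points in the support of that measure are its *knots*. We use an increasing version when $k=1$ and the continuous version otherwise.

Only the interior optimality conditions for (1) will be needed.

DEFINITION 1. Let $x$ be càdlàg and $\lambda$ a Radon measure on an open interval $J$. A $k$-convex function $\hat f$ is a *fit* to $(x,\lambda)$ if there is a càdlàg $D\ge0$ with

$$(-1)^kD^{(k)}=\hat f\,d\lambda-dx,\qquad \min(D(t),D(t-))=0\ \text{ at every knot of }\hat f.\tag{4}$$

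For $k=1$ and Lebesgue measure, $T(x)'$ is a fit, with $D=x-T(x)$.

Let $\hat f_n$ be a fit to $(x_n,\lambda_n)$ with associated function $D_n$, both chosen measurably. Suppose that $dx_n=f_n\,d\lambda_n+dv_n$, where $\lambda_n$ and the $k$-convex function $f_n$ are deterministic. Fix $t_0\in J$, $d_n\to0$ and $a_n>0$. We assume throughout that

$$\Delta_n=d_n^{-1}\sup_I\big|\lambda_n(I)-|I|\big|\to0,$$

the supremum being over bounded intervals in $J$. Put

$$u_n(s)=\frac{(\hat f_n-f_n)(t_0+sd_n)}{a_n},\qquad \tilde v_n(s)=\frac{v_n(t_0+sd_n)-v_n(t_0)}{a_nd_n}.\tag{5}$$

Let $\mu_n$ be the $k$th derivative of $s\mapsto f_n(t_0+sd_n)/a_n$. With $\mathcal Iz(s)=\int_0^sz$, let

$$W_n=(-1)^k\mathcal I^{k-1}\tilde v_n,$$

replaced by its upper semicontinuous (usc) envelope when $k=1$. These objects are defined on intervals exhausting $\mathbb R$, so local convergence is meaningful.

Usc functions $w_n$ *hypo-converge* to $w$ if, for each $s$, $\limsup w_n(s_n)\le w(s)$ for all $s_n\to s$, and $w_n(s_n)\to w(s)$ for some $s_n\to s$. This makes the extended-real usc functions a compact metrizable space ([20], Chapter 7).

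ASSUMPTION H1 (Noise). $W_n\xrightarrow{\mathcal L}W$ for hypo-convergence.

For $k=1$, this follows from convergence of $\tilde v_n$ in the locally uniform or the Skorokhod topology, so limits with jumps are allowed. For $k\ge2$, convergence of $\tilde v_n$ in $L^1_{\rm loc}$ suffices.

ASSUMPTION H2 (Drift). $\mu_n\to\mu$ vaguely, where $\mu$ is doubling: for some $c,\alpha>0$ and all bounded nondegenerate intervals $I'\subset I$,

$$\mu(I')\ge c\,(|I'|/|I|)^\alpha\mu(I)>0.\tag{6}$$

Doubling measures have no atoms. They include $|s|^{q-1}ds$ for every $q>0$. For a compact interval $I$ of length $2R$, define the relative sizes

$$\mathcal E_\mu(u;I)=\frac{\|u\|_{2,I}}{R^{k-1/2}\mu(I)},\qquad \omega_\mu(W;I)=\frac{\|W\|_I}{R^{2k-1}\mu(I)},\tag{7}$$

and write $\mathcal E_n(R)=\mathcal E_{\mu_n}(u_n;I_R)$.

ASSUMPTION H3 (Growth of the limit). $\omega_\mu(W;I_R)\to0$ almost surely as $R\to\infty$.

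We next construct the limit.

DEFINITION 2. Let $W$ be usc and locally bounded. A continuous function $U$ on an open interval is a *solution* for $(W,\mu)$ if

$$U\ge W,\qquad \nu:=(-1)^kU^{(2k)}+\mu\ge0,\qquad U=W\text{ on }\operatorname{supp}\nu.\tag{8}$$

We write $u=(-1)^kU^{(k)}$, so that $u^{(k)}=\nu-\mu$, and call the points of $\operatorname{supp}\nu$ knots.

For $k=2$ and Brownian noise, (8) is the system defining the invelope of [12], with the drift subtracted. Below, $e_0>0$ is the constant of Lemma A.2. It depends only on $k$, $c$ and $\alpha$.

THEOREM 1. *Let $\mu$ be doubling, and let $W$ be a usc function with $\omega_\mu(W;I_R)\to0$. Exactly one solution on $\mathbb R$ satisfies $\mathcal E_\mu(u;I_R)\le e_0$ along a sequence $R\to\infty$. This* canonical *solution satisfies $\mathcal E_\mu(u;I_R)\to0$ and depends measurably on $W$. If $W$ is continuous, the canonical solution $U^\Lambda$ for $(W,\Lambda\mu)$ tends to $W$ locally uniformly as $\Lambda\to\infty$.*

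The proof is in Appendix A. The next theorem is our main result.

THEOREM 2. *Assume H1–H3, and let $U,u,\nu$ be given by the canonical solution for $(W,\mu)$. Then $u_n\xrightarrow{\mathcal L}u$ in $L^2_{\rm loc}(\mathbb R)$ if and only if*

$$\liminf_{R\to\infty}\ \limsup_{n\to\infty}P\big(\mathcal E_n(R)>e_0\big)=0.\tag{9}$$

*In that case, jointly with the convergence of $(W_n,u_n)$,*

$$\frac{D_n(t_0)}{a_nd_n^k}\xrightarrow{\mathcal L}U(0),\qquad \frac{d_n^j}{a_n}\big(\hat f_n^{(j)}(t_0)-f_n^{(j)}(t_0)\big)\xrightarrow{\mathcal L}u^{(j)}(0)\tag{10}$$

*for $0\le j\le k-2$. If $\nu\{0\}=0$ almost surely, then $j=k-1$ may be included, with either one-sided version.*

PROOF. If $u_n\xrightarrow{\mathcal L}u$, then $\mathcal E_n(R)\xrightarrow{\mathcal L}\mathcal E_\mu(u;I_R)$, and (9) follows from Theorem 1.

Conversely, choose radii $r_m\to\infty$ with $\limsup_nP(\mathcal E_n(r_m)>e_0)\le2^{-m}$. By Lemma A.1(a), the supremum and the variation of $u_n$ on each compact set are bounded in probability. Hence $(W_n,u_n)$ is tight.

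Take a subsequence with limit $(W,u^*)$. By the portmanteau theorem and the Borel–Cantelli lemma, almost surely $\mathcal E_\mu(u^*;I_{r_m})\le e_0$ for all large $m$. By Lemma A.2(i), the nonnegative measure $u^{*(k)}+\mu$ then has infinite support.

We may assume that the convergence is almost sure. Here we use the representation theorem in which the new variables are the old ones composed with measure preserving maps ([22], Section 1.10), so that (4) is retained.

Lemma A.4 gives solutions $U_n$ for $(W_n',\mu_n)$ with $(-1)^kU_n^{(k)}=u_n$, where $W_n'-W_n\to0$ locally uniformly. By Lemma A.3, $U_n$ converges locally uniformly to a solution for $(W,\mu)$. By Theorem 1 it is the canonical one. Thus $u^*=u$, and $D_n(t_0)/(a_nd_n^k)=U_n(0)\to U(0)$.

For $j\le k-2$, Lemma A.1(a) and the Arzelà–Ascoli theorem give $u_n^{(j)}\to u^{(j)}$ locally uniformly. Also $\nu_n=u_n^{(k)}+\mu_n\to\nu$ vaguely. If $\nu\{0\}=0$, then

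$$u_n^{(k-1)}(s+)-u_n^{(k-1)}(0+)=(\nu_n-\mu_n)(0,s]\to(\nu-\mu)(0,s]$$

boundedly for almost every $s\in(0,1)$. Integrating against a test function gives $u_n^{(k-1)}(0+)\to u^{(k-1)}(0)$. The left limit is treated alike. None of these limit laws depends on the subsequence. $\square$

To verify (9), call a measure *$\theta$-regular* on $I$ if it satisfies (6), with $c/2$ in place of $c$, for this $I$ and all $I'\subset I$ with $|I'|\ge\theta|I|$.

ASSUMPTION H4 (Outer scale). There are $R_n\to\infty$, with $t_0+d_nI_{R_n}\subset J$, such that:

(i) for each $\theta>0$ and all large $n$, $\mu_n$ is $\theta$-regular on $I_R$ for $1\le R\le R_n$;

(ii) for each $\varepsilon>0$,
$$\lim_{\tau\to\infty}\limsup_{n\to\infty}P\Big(\sup_{\tau\le R\le R_n}\omega_{\mu_n}(W_n;I_R)>\varepsilon\Big)=0;$$

(iii) $\mathcal E_n(R_n)\to0$ in probability.

NOTE 1. Suppose that $f_n=f$, that $a_n=d_n^{p-1}$, and that for some $p>k$ and $A>0$,

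$$f^{(k-1)}(t)-f^{(k-1)}(t_0)\sim A\operatorname{sgn}(t-t_0)|t-t_0|^{p-k},\qquad t\to t_0.\tag{11}$$

Then H2 holds with $\mu(ds)=A(p-k)|s|^{p-k-1}ds$. Whenever $R_nd_n\to0$, part (i) holds and the denominator in (ii) is of order $R^{p+k-1}$. If $\hat f_n$ is consistent in $L^2$ near $t_0$, then (iii) holds when $R_nd_n\to0$ slowly enough. No preliminary rate is needed.

THEOREM 3. *Assumptions H1, H2 and H4 imply H3 and (9), and hence the convergence in Theorem 2.*

PROOF. A bound $|w|\le M$ on an open interval is preserved under hypo-convergence. So H3 follows from H4(ii) by the portmanteau theorem.

With the constants of Appendix A, put $e=e_0/C_1$ and $\varepsilon=e^2/(4C_0)$. Let $\tau\ge1$ and $n$ be large. Suppose that $\mathcal E_n(R_n)\le e$ and that the supremum in H4(ii) is at most $\varepsilon$.

If $\tau\le R\le R_n$ and $\mathcal E_n(R)\le e$, then by Lemma A.4 we may apply Lemma A.2(ii) with $w=\varepsilon+C\Delta_n\le2\varepsilon$. This gives $\mathcal E_n(R/4)\le e$. By induction, $\mathcal E_n(R)\le e$ for some $R\in[\tau,4\tau)$, and (A.2) gives $\mathcal E_n(\tau)\le e_0$. Now (9) follows from H4. $\square$

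The condition $\nu\{0\}=0$ is automatic in the usual cases.

PROPOSITION 1. *Suppose that $W$ is obtained from a measurable process $\tilde v$ with stationary increments as $W_n$ is from $\tilde v_n$, with $\tilde v$ càdlàg if $k=1$. If $k=1$, or if $\mu$ is a multiple of Lebesgue measure, then $\nu\{0\}=0$ almost surely.*

PROOF. Let $\mu$ be a multiple of Lebesgue measure. By uniqueness, the canonical solution commutes with translations and with addition of polynomials of degree less than $k$. So $\nu$ is a stationary random measure. It has countably many atoms, and Fubini's theorem gives the claim.

Let $k=1$ and $z=-W$. We use the classical fact that a function has only countably many corners. Call $t$ a corner if, for some rationals $a<b$ and $\delta>0$,

$$z(t+s)\ge z(t)+\max(as,bs)\qquad\text{for }|s|<\delta.$$

Two corners with the same $(a,b,\delta)$ are at least $\delta$ apart, since otherwise their chord would have slope both $\ge b$ and $\le a$. By stationarity and Fubini's theorem, $0$ is almost surely not a corner. But if $\nu\{0\}>0$, then $-U$ touches $z$ from below at $0$ with an upward jump in slope, which makes $0$ a corner. $\square$

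COROLLARY 1. *Assumptions A1, A2, A4 and A5 of* [1] *imply (2). They imply (3) if $\tilde v$ has stationary increments, or if A6 holds. The pair A1, A4 may be replaced by the weaker pair H1, (9).*

PROOF. Take $k=1$, $a_n=d_n^{p-1}$ and $f_n=x_{b,n}'$. Put $g(s)=A|s|^p$ and $y=g+\tilde v$. Let $y_n=g_n+\tilde v_n$ be the rescaled process of [1], so that $u_n=T(y_n)'-g_n'$. Then A1, A2 and A5 give H1–H3 with $\mu=g''$.

The convex minorant $g-U$ touches the lower envelope of $y$ at its knots. These are unbounded in both directions by Lemma A.2(i), so $g-U=T(y)$. Given (9), Theorem 2 and Proposition 1 therefore yield (2), and (3) in the stationary case.

Moreover, by (9) and Lemma A.2(i), for suitable large $L$ both $T(y_n)$ and $T(y)$ have knots inside $I_L$ on each side of $0$, with probability near one. Near $0$ they then agree with the minorants over $I_L$. So A6 also gives (3).

It remains to derive (9) from A4. Read symmetrically in $s$, A4 says that the infimum of $y_n(s)/|s|$ over $|s|\ge\tau$ is approximated in probability by the infimum over $\tau\le|s|\le L$, as $n\to\infty$ and then $L\to\infty$.

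Fix $\varepsilon<1/4$, define $K$ by $K^{p-1}=p2^p$, and use $\tau=KR$. Taking $R$, then $L$, then $n$ large, we have with probability near one

$$|y_n-g|\le\varepsilon\max(g,g(R))\ \text{ on }I_L,\qquad y_n(s)\ge\tfrac12A(KR)^{p-1}|s|\ \text{ for }|s|\ge KR.$$

Then $y_n$ lies above the convex function that equals $(1-\varepsilon)g-\varepsilon g(R)$ on $I_{2R}$ and continues along its tangents. Hence $\|T(y_n)-g\|_{I_{2R}}\le C\varepsilon R^p$. By convexity, $R^{1-p}\|T(y_n)'-g'\|_{I_R}$ is small with $\varepsilon$. Since $g_n'\to g'$ uniformly on $I_R$, we get $\mathcal E_n(R)\le e_0$ for small $\varepsilon$. $\square$

Convergence of the noise is necessary in the following sense.

COROLLARY 2. *Assume H2, and suppose that all limit laws of $W_n$ are carried by continuous functions. For $\Lambda=1,2,\dots$, consider fits satisfying H4, with target $\Lambda f_n$ and the same noise. If their rescaled errors converge in law for each $\Lambda$, then $W^{(k)}$ has the same law for all limit points $W$ of $W_n$.*

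PROOF. By Theorem 3 along a subsequence, the limit of the errors has the law of $u^\Lambda$. By Theorem 1, $u^\Lambda\to(-1)^kW^{(k)}$ as distributions. $\square$

**3. Regression.** Let $k\ge2$ and

$$y_i=m(i/n)+\varepsilon_i,\qquad i=1,\dots,n,$$

where $m$ is continuous on $[0,1]$ and $k$-convex. The errors are strictly stationary, with mean zero and finite variance. Put $S_n=\sum_{i=1}^n\varepsilon_i$ and $\sigma_n^2=\operatorname{Var}S_n$.

Let $\hat m$ be any least squares estimator among the continuous $k$-convex functions (cf. [17]), and put

$$D(s)=\frac1{n(k-1)!}\sum_{i=1}^n\big(\hat m(i/n)-y_i\big)(i/n-s)_+^{k-1}.$$

Adding a small multiple of $(t-s)_+^{k-1}$ to $\hat m$ shows that $D\ge0$. Subtracting a small multiple of $\int_K(t-s)_+^{k-1}\hat m^{(k)}(ds)$, with $K\subset(0,1)$ compact, shows that $D$ vanishes at the knots. Thus $\hat m$ is a fit, with $\lambda_n=n^{-1}\sum\delta_{i/n}$ and $v_n(t)=S_{\lfloor nt\rfloor}/n$.

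THEOREM 4. *Let $m$ satisfy (11) at $t_0\in(0,1)$, and let $\sigma_n$ vary regularly with index $\beta\in(0,1)$. Choose $d_n$ so that $nd_n\to\infty$ and $nd_n^p\sim\sigma_{\lfloor nd_n\rfloor}$. Then*

$$u_n(s)=d_n^{1-p}(\hat m-m)(t_0+sd_n)$$

*is tight in $L^2_{\rm loc}$, and the following are equivalent:*

(i) *the finite-dimensional distributions of $V_N(s)=S_{\lfloor Ns\rfloor}/\sigma_N$ converge;*

(ii) *$u_n$ converges in law in $L^2_{\rm loc}$.*

*The two limit laws determine each other. If $V$ is the two-sided limit in* (i), *the limit in* (ii) *is the canonical $u$ for $W=(-1)^k\mathcal I^{k-1}V$. Moreover,*

$$d_n^{j+1-p}\big(\hat m^{(j)}(t_0)-m^{(j)}(t_0)\big)\xrightarrow{\mathcal L}u^{(j)}(0)$$

*jointly for $j\le k-2$, and also for $j=k-1$ when $p=k+1$.*

PROOF. By asymptotic inversion [6], $nd_n$ varies regularly with index $(p-1)/(p-\beta)\in(0,1)$. So $d_n\to0$ and $\Delta_n\to0$.

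Lemma B.1 gives $E\|W_n\|_{I_R}\le CR^k$ for $R\ge1$. Markov's inequality, summed over dyadic $R$, bounds the probability in H4(ii) by $C\tau^{1-p}/\varepsilon$. The rest of H4 follows from Note 1 and Lemma B.2.

By Lemma B.1, every subsequence has a further subsequence satisfying H1, and (i) gives H1 for the whole sequence. Theorem 3 and Proposition 1 now give tightness, the implication (i)$\Rightarrow$(ii), and the stated limits.

Suppose next that $u_n\xrightarrow{\mathcal L}u^*$, and let $V$ be a limit of $V_N$ along a subsequence $N_j$. Given $b>0$, choose $n_j$ with $n_jd_{n_j}\sim bN_j$. Then $\tilde v_{n_j}$ converges to $b^{-\beta}V(b\,\cdot)$. By Theorem 3 and rescaling of (8),

$$u^*\overset{\mathcal L}{=}b^{1-\beta}u^\Lambda(b\,\cdot),\qquad\Lambda=b^{\beta-p},$$

where $u^\Lambda$ is canonical for the noise $V$ and the drift $\Lambda\mu$. So the law of $u^*$ determines that of $u^\Lambda$ for every $\Lambda$. By Theorem 1 it determines the law of the distributional derivative of $V$. Since $V$ is mean square continuous and $V(0)=0$, it determines the law of $V$. All limit points of $V_N$ thus agree, which proves (i). $\square$

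For convex regression with $m''(t_0)>0$, the rate is $n^{-2(1-\beta)/(3-\beta)}$ up to a slowly varying factor. The theorem covers the independent, mixing and subordinated Gaussian errors of [1]. In the last case $V$ is fractional Brownian motion or a Hermite process.

**4. Density estimation.** Let $\{\xi_i\}$ be a stationary standard Gaussian sequence with covariances $\rho(j)=j^{-d}l_0(j)$, where $0<d<1$ and $l_0$ varies slowly. We observe $t_i=g(\xi_i)$, with $g$ measurable. Let $F$ and $F_n$ be the true and empirical distribution functions. With $h_q$ the Hermite polynomials, put

$$\eta_q(t)=E\big[1_{\{t_1\le t\}}h_q(\xi_1)\big],\qquad Z_{n,q}=\frac1{q!\,n}\sum_{i=1}^nh_q(\xi_i).$$

Let $r$ be the least $q\ge1$ with $\eta_q\not\equiv0$, and put $s_n=\|Z_{n,r}\|_2$. Computing variances gives

$$\|Z_{n,q}\|_2\le n^{-\min(qd,1)/2+o(1)}.\tag{12}$$

If $rd<1$, then $s_n\sim Cn^{-rd/2}l_0(n)^{r/2}$, and $Z_{n,r}/s_n$ converges in law to a variable $z_r$ [10, 21]. This variable is standard normal for $r=1$ and non-Gaussian for $r\ge2$.

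Suppose that the density $f$ of $F$ lies in the class $\mathcal M_k$ of functions $\int_{(-\infty,t]}(t-s)^{k-1}\pi(ds)$ on $(-\infty,0)$, with $\pi\ge0$. For $k=1$, let $\hat f_n=T(F_n)'$ be the Grenander estimator. For $k\ge2$, let $\hat f_n$ minimize $\frac12\int z^2-\int z\,dF_n$ over $\mathcal M_k\cap L^2$. This minimizer exists and satisfies (4); see [4], (2.4), after reflection.

Let $\zeta_k=u(0)$ for the canonical solution with Lebesgue measure as $\mu$ and standard two-sided Brownian motion $B$ as noise. In particular, $\zeta_1$ has the law of $4^{1/3}\arg\min(s^2+B(s))$.

THEOREM 5. *Let $t_0<0$ and $f^{(k)}(t_0)>0$, with $f$ bounded if $k\ge2$. If $rd\le2k/(2k+1)$, assume that $\eta_r$ is differentiable at $t_0$. Suppose that $n^{k/(2k+1)}s_n\to\gamma\in[0,\infty]$.*

(i) *If $\gamma<\infty$, then*

$$n^{k/(2k+1)}\big(\hat f_n(t_0)-f(t_0)\big)\xrightarrow{\mathcal L}\big(f(t_0)^kf^{(k)}(t_0)\big)^{1/(2k+1)}\zeta_k+\gamma\,\eta_r'(t_0)z_r.$$

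*The two terms are independent, and the second is absent if $\gamma=0$.*

(ii) *If $\gamma=\infty$, then*

$$s_n^{-1}\big(\hat f_n(t_0)-f(t_0)\big)\xrightarrow{\mathcal L}\eta_r'(t_0)z_r.$$

Here $\gamma=0$ when $rd>2k/(2k+1)$, and $\gamma=\infty$ when $rd<2k/(2k+1)$. A similar dichotomy, governed by the bandwidth, is known for kernel estimators [14, 24].

PROOF. Take $a_n=n^{-k/(2k+1)}$ in (i) and $a_n=s_n$ in (ii). Put $d_n=a_n^{1/k}$ and $v_n=F_n-F$. Note 1 applies with $p=k+1$, and Lemma C.2 gives H1 and H4(ii).

It remains to check consistency. Since $\rho(j)\to0$, the data are ergodic, so $\|F_n-F\|_\infty\to0$ almost surely. For $k=1$, use $\|T(F_n)-F\|_\infty\le\|F_n-F\|_\infty$ and convexity.

For $k\ge2$, monotonicity gives $\hat f_n(t)\le|t|^{-1/2}\|\hat f_n\|_2$, and optimality gives $\|\hat f_n\|_2^2=\int\hat f_n\,dF_n$. Hence $\|\hat f_n\|_2\le\int|t|^{-1/2}dF_n=O(1)$ almost surely. Optimality also gives, for each $\delta>0$,

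$$\|\hat f_n-f\|_2^2\le\int(\hat f_n-f)\,d(F_n-F)\le O(1)\Big(\int_{-\delta}^0|t|^{-1/2}d(F_n+F)+\delta^{-1/2}\|F_n-F\|_\infty\Big).$$

Let $n\to\infty$ and then $\delta\to0$.

Theorem 3 and Proposition 1 now apply. By uniqueness, zero noise gives $u=0$, and adding $bs$ to the noise adds $b$ to $u$. The limits in Lemma C.2 and Brownian scaling give the result. $\square$

**5. Concluding remarks.** The necessity statements concern the local error process. We do not claim that convergence at the single point $t_0$ determines the noise.

For $k\ge2$ and $p\ne k+1$, convergence of the highest derivative at $t_0$ remains subject to $\nu\{0\}=0$. The estimator itself and its lower derivatives need no such condition.

Doubling excludes flat pieces and jumps of $f^{(k-1)}$, as does A2 of [1]. For $k=1$ and independent data, some drifts outside this class are covered by [16]. We have not considered the random domain transformations of [23].

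Finally, if $\eta_r'(t_0)=0$, Theorem 5(ii) gives only an upper bound on the error.

## APPENDIX A: PROOFS OF RESULTS IN SECTION 2

The interval concentric with $I$ and $a$ times as long is denoted by $aI$. Fix a smooth $\phi$ with $1_{I_{1/4}}\le\phi\le1_{I_{1/2}}$.

LEMMA A.1. *In* (a) *and* (b), *let $u$ be a difference of $k$-convex functions on $(-1,1)$ with $k$th derivatives $\nu$ and $\mu$. The constants $C$ depend only on $k$.*

(a) *On $I_{3/4}$, the mass of $\nu$, the variation of $u$ and the suprema of $|u^{(j)}|$, $j<k$, are at most $C(\|u\|_{2,I_1}+\mu(I_1))$.*

(b) *If $\nu$ vanishes on an open interval $K\subset I_1$, then $\mu(\frac12K)\le C|K|^{1/2-k}\|u\|_{2,K}$.*

(c) *Let $1/\ell$ be a positive integer. Let $z$ be continuous on $(-1,1)$, with $z^{(2k)}$ a signed Radon measure, and put $N=\|z^{(k)}\|_{2,I_1}$. Suppose that each open subinterval of $I_{1/2}$ of length $\ell/(2k)$ contains a point where $|z|\le w$. Then $\|z\|_{I_{1/2}}\le C(w+N)$, and*

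$$\|z^{(k)}\|_{2,I_{1/4}}^2\le(-1)^k\int\phi z\;z^{(2k)}(ds)+C\ell N^2+C\ell^{-k}wN.\tag{A.1}$$

PROOF. (a) Testing $u^{(k)}=\nu-\mu$ against a cutoff bounds $\nu(I_{7/8})$. On that interval, $u$ is a $k$-fold primitive of $\nu-\mu$ plus a polynomial of degree less than $k$. The $L^2$ norm of the polynomial obeys the stated bound, and hence so do its coefficients.

(b) Take a test function $\psi\ge1_{K/2}$ supported in $K$, with $\|\psi^{(k)}\|_2\le C|K|^{1/2-k}$. Then $\int\psi\,d\mu=|\int\psi^{(k)}u|$.

(c) Divide $I_{1/2}$ into intervals $K$ of length $\ell$. Let $P$ be the Taylor polynomial of $z$ of degree $k-1$ at an end of $K$. For $j<k$,

$$\|(z-P)^{(j)}\|_K\le\ell^{k-j-1/2}\|z^{(k)}\|_{2,K}.$$

There are $k$ points of $K$, at least $\ell/(2k)$ apart, where $|z|\le w$. Lagrange's formula for $P$ at these points gives

$$\|z^{(j)}\|_K\le C\ell^{-j}\big(w+\ell^{k-1/2}\|z^{(k)}\|_{2,K}\big).$$

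The case $j=0$ is the first claim. Squaring, integrating and summing over $K$ gives $\|z^{(j)}\|_{2,I_{1/2}}\le C(\ell^{-k}w+\ell N)$ for $j<k$. Finally,

$$(-1)^k\int\phi z\;z^{(2k)}(ds)=\int(\phi z)^{(k)}z^{(k)}\,ds,$$

as one sees by mollifying $\phi z$. Leibniz's rule and the Cauchy–Schwarz inequality give (A.1). $\square$

If $\mu$ is $\theta$-regular on $I$ with $\theta\le1/4$, then directly from (7),

$$\mathcal E_\mu(z;aI)\le C_1\frac{\|z\|_{2,aI}}{R^{k-1/2}\mu(I)}\le C_1\mathcal E_\mu(z;I),\qquad\tfrac14\le a\le1,\tag{A.2}$$

where $|I|=2R$ and $C_1=2\cdot4^{k+\alpha}/c$.

LEMMA A.2. *There are $\theta,e_0\in(0,1)$ and $C_0\ge2$, depending only on $k,c,\alpha$, with the following properties. Let $\mu$ be $\theta$-regular on an interval $I$ of length $2R$. Suppose that $\nu=u^{(k)}+\mu\ge0$ in its interior and that $\mathcal E_\mu(u;I)\le e_0$.*

(i) *Each component of $I\setminus\frac12I$ contains at least $k$ knots.*

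(ii) *If $u$ comes from a solution $U$ for $(W,\mu)$, and $\|W\|_{I/2}\le wR^{2k-1}\mu(I)$, then*

$$\mathcal E_\mu(u;\tfrac14I)^2\le\tfrac12\mathcal E_\mu(u;I)^2+C_0w,\qquad\|U\|_{I/2}\le C_0(1+w)R^{2k-1}\mu(I).$$

(iii) *If $U_1,U_2$ are solutions for the same $(W,\mu)$, both with $\mathcal E_\mu(u_i;I)\le e_0$, then*

$$\mathcal E_\mu(u_1-u_2;\tfrac14I)^2\le\tfrac12\mathcal E_\mu(u_1-u_2;I)^2.$$

PROOF. By rescaling, assume $I=I_1$ and $\mu(I)=1$. Choose $\ell$ so that $CC_1^2\ell\le1/2$, with $C$ from (A.1), and put $\theta=\ell/(8k)$.

By Lemma A.1(b) and regularity, an open subinterval of length $\ell/(2k)$ without knots forces a fixed positive lower bound on $\|u\|_{2,I}$. Take $e_0$ below this bound. Then every such interval contains a knot, which proves (i).

For (ii), note that $|U|\le w$ at the knots in $I_{1/2}$, and $U\ge-w$ throughout $I_{1/2}$. So by Lemma A.1(a),

$$(-1)^k\int\phi U\;U^{(2k)}(ds)=\int\phi U\,d\nu-\int\phi U\,d\mu\le w\big(\nu(I_{1/2})+1\big)\le Cw.$$

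Apply Lemma A.1(c) to $z=U$, and then (A.2).

For (iii), put $z=U_1-U_2$. Then $z\le0$ on $\operatorname{supp}\nu_1$ and $z\ge0$ on $\operatorname{supp}\nu_2$. Hence $\int\phi z\,d(\nu_1-\nu_2)\le0$, and $z$ has a zero in every open interval of length $\ell/(2k)$. Apply (A.1) with $w=0$, and then (A.2). $\square$

LEMMA A.3. *Let $U_n$ be solutions for $(W_n,\mu_n)$ on intervals exhausting $\mathbb R$. Suppose that $W_n$ hypo-converges to a locally bounded $W$, that $\mu_n\to\mu$ vaguely, and that $u_n\to u$ in $L^2_{\rm loc}$. If $\nu=u^{(k)}+\mu$ has at least $k$ support points, then $U_n$ converges locally uniformly to a solution for $(W,\mu)$.*

PROOF. Write $U_n=(-1)^k\mathcal I^ku_n+P_n$, with $P_n$ a polynomial of degree less than $k$. The first term converges locally uniformly.

Every $s$ is a limit of points $s_n$ with $\liminf U_n(s_n)\ge W(s)$. Since $\nu_n\to\nu$ vaguely, every $s\in\operatorname{supp}\nu$ is also a limit of knots $s_n'$, and

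$$\limsup U_n(s_n')=\limsup W_n(s_n')\le W(s).$$

If $P_n$ were unbounded, a subsequence of $P_n/\|P_n\|$ would therefore converge to a nonzero polynomial that is nonnegative everywhere and nonpositive on $\operatorname{supp}\nu$. It would have $k$ zeros, which is impossible.

So $U_n$ is relatively compact, and the same two inequalities show that every limit point satisfies (8). Two limit points differ by a polynomial of degree less than $k$ that vanishes on $\operatorname{supp}\nu$, so they coincide. $\square$

LEMMA A.4. *In the setting of (5), there are a usc function $W_n'$ and a solution $U_n$ for $(W_n',\mu_n)$ such that $(-1)^kU_n^{(k)}=u_n$, $U_n(0)=D_n(t_0)/(a_nd_n^k)$, and*

$$\|W_n'-W_n\|_{I_{R/2}}\le C\Delta_nR^{2k-2}\mu_n(I_R)\big(1+\mathcal E_n(R)\big).$$

PROOF. Let $\tilde\lambda_n(\cdot)=\lambda_n(t_0+d_n\,\cdot)/d_n$. Let $z_n$ be the càdlàg primitive of $u_n(d\tilde\lambda_n-ds)$ that vanishes at $0$. Let $W_n'$ be the usc envelope of $(-1)^k\mathcal I^{k-1}(\tilde v_n-z_n)$, and put

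$$U_n(s)=\frac{D_n(t_0+sd_n)}{a_nd_n^k}+(-1)^k\mathcal I^{k-1}(\tilde v_n-z_n)(s).$$

By (4), $(-1)^kU_n^{(k)}=u_n$, so $U_n$ is continuous and satisfies (8). On $I_{3R/4}$, $|z_n|$ is at most $\Delta_n$ times the sum of the supremum and the variation of $u_n$. Lemma A.1(a), rescaled, bounds that sum by $CR^{k-1}\mu_n(I_R)(1+\mathcal E_n(R))$. Now integrate $k-1$ times. $\square$

PROOF OF THEOREM 1. Put $\bar\omega(R)=\sup_{R'\ge R}\omega_\mu(W;I_{R'})$.

*Existence.* For $R=4^m$, minimize

$$\tfrac12\int_{I_R}(U^{(k)})^2\,ds+\int_{I_R}U\,d\mu$$

over the closed convex set $\{U\in H^k(I_R):U\ge W\}$. A minimizing sequence is bounded in $H^k$, because $W$ is bounded below and $\mu$ has full support. So a minimizer exists.

Nonnegative variations give $\nu\ge0$. Variations supported in the open set $\{U>W\}$ show that $\nu$ vanishes there. Thus $U$ is a solution in the interior of $I_R$.

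Comparison with the constant $\|W\|_{I_R}$ gives $\mathcal E_\mu(u;I_R)^2\le4\bar\omega(R)$. Downward induction with Lemma A.2(ii) gives

$$\mathcal E_\mu(u;I_{4^j})^2\le2C_0\bar\omega(4^j),\qquad j_0\le j\le m,$$

where $j_0$ is chosen with $2C_0\bar\omega(4^{j_0})\le e_0^2$. Let $m\to\infty$. By Lemmas A.1(a), A.2(i) and A.3, a subsequence converges to a solution on $\mathbb R$ with the same bounds. By (A.2), it satisfies $\mathcal E_\mu(u;I_R)\to0$.

*Uniqueness.* Suppose that a solution has $\mathcal E_\mu(u;I_{r_m})\le e_0$ with $r_m\to\infty$. For $R\ge4^{j_0}$, iterate Lemma A.2(ii) from $r_m$ down to a radius in $[R,4R)$, apply (A.2), and let $m\to\infty$. This gives

$$\mathcal E_\mu(u;I_R)^2\le2C_0C_1^2\bar\omega(R).$$

So Lemma A.2(iii) applies to any two such solutions on all large $I_R$. Iterating it from $4^mR$ gives $\mathcal E_\mu(u_1-u_2;I_R)^2\le2^{-m}(2e_0)^2$ for every $m$. Thus $u_1=u_2$, and $U_1-U_2$ is a polynomial vanishing at infinitely many knots.

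The pairs $(W,U)$ satisfying (8) form a closed set, and the growth conditions are Borel. The map $W\mapsto U$ thus has a Borel graph, and so is Borel.

*Recovery of $W$.* Let $t$ range over a compact set. Put $K_h=[t-h,t+h]$ and $M(h)=\Lambda h^{2k-1}\mu(K_h)$. Fix $\varepsilon>0$, put $w=e_0^2/(2C_0)$, and define $h_*$ by $M(h_*)=\varepsilon$. Choose $\delta$ so that $\|W-W(t)\|_{K_\delta}\le w\varepsilon$ for all these $t$. For large $\Lambda$, uniformly in $t$,

$$\|W-W(t)\|_{K_h}\le wM(h)\qquad\text{for all }h\ge h_*.$$

For $h\le\delta$ this follows from the choice of $\delta$. For $h\ge\delta$ it follows from the growth bound on $W$ and (6).

Also by (6), $\mathcal E_{\Lambda\mu}(u^\Lambda;K_h)\to0$ as $h\to\infty$. Apply Lemma A.2(ii) to $U^\Lambda-W(t)$ along the radii $4^jh_*$, from a large $j$ down to $j=0$. It gives $\mathcal E_{\Lambda\mu}(u^\Lambda;K_{h_*})\le e_0$, and then $|U^\Lambda(t)-W(t)|\le2C_0\varepsilon$. $\square$

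## APPENDIX B: BOUNDS FOR PARTIAL SUMS

We use the setting of Theorem 4, with two-sided partial sums.

LEMMA B.1. *We have $E\|W_n\|_{I_R}\le CR^k$ for $R\ge1$. Every subsequence of $V_N$ has a further subsequence whose finite-dimensional distributions converge. Each limit $V$ is mean square continuous and has stationary increments. If $V_N\to V$ in this sense along $N=\lfloor nd_n\rfloor$, then $W_n\xrightarrow{\mathcal L}(-1)^k\mathcal I^{k-1}V$ locally uniformly.*

PROOF. Stationarity and the uniform convergence theorem for regular variation [6] give

$$\limsup_n\sup_{|s-s'|\le\delta}\|\tilde v_n(s)-\tilde v_n(s')\|_2\le\delta^\beta,\tag{B.1}$$

and likewise for $V_N$. Hence $E|\tilde v_n(s)|\le C(1+|s|)$. Since $k\ge2$, we have $\|W_n\|_{I_R}\le R^{k-2}\int_{I_R}|\tilde v_n|$, which gives the first claim.

A diagonal argument on the rationals and (B.1) give the subsequential limits, which we take measurable. By stationarity, $\tilde v_n$ and $V_{\lfloor nd_n\rfloor}$ have the same finite-dimensional limits. By (B.1), $\tilde v_n$ and $V$ are approximated in $L^2(P\times ds)$ on $I_R$ by their step interpolants on a fixed fine grid. So $\tilde v_n\xrightarrow{\mathcal L}V$ in $L^2_{\rm loc}$. The operator $\mathcal I^{k-1}$ maps that space continuously into $C(\mathbb R)$. $\square$

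LEMMA B.2. *$\hat m\to m$ in probability, locally uniformly on $(0,1)$.*

PROOF. In the inner product of $L^2(\lambda_n)$, optimality gives

$$\|\hat m-m\|_n^2\le\langle\varepsilon,\hat m-m\rangle_n.\tag{B.2}$$

So $\|\hat m-m\|_n\le\|\varepsilon\|_n=O_P(1)$. Every fixed interval therefore contains a design point where $\hat m=O_P(1)$.

Fix a small $\delta$, and choose $k$ well separated such points in each of $(0,\delta)$, $(\delta,1-\delta)$ and $(1-\delta,1)$. Divided differences of order $k-1$ are averages of the increasing function $\hat m^{(k-1)}/(k-1)!$. The outer two groups thus bound $\hat m^{(k-1)}$ on $[\delta,1-\delta]$. The middle group then bounds $\hat m$ and $\hat m'$ there.

By summation by parts, the contribution of $[\delta,1-\delta]$ to the right side of (B.2) is $O_P(\max_{j\le n}\sigma_j/n)=o_P(1)$. By the Cauchy–Schwarz inequality, the remainder has expected absolute value at most $C\delta^{1/2}$ for large $n$. Hence $\|\hat m-m\|_n\to0$ in probability, and the bound on $\hat m'$ gives the claim. $\square$

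## APPENDIX C: BOUNDS FOR EMPIRICAL DISTRIBUTIONS

Put $b=d/3$ and fix an integer $Q>\max(r,1/b)$. We use the method of moments, as Breuer and Major [7] do for a fixed function. Hypercontractivity supplies the bounds needed for shrinking supports.

LEMMA C.1. *Let $G=G_n$ be measurable, with $|G|\le1$ and $P(G(\xi_1)\ne0)\le\delta$, where $n^{-3/4}\le\delta=\delta_n\le1$. Let $\bar G$ be $G$ minus its Hermite terms of degree less than $Q$, and put*

$$S=(n\delta)^{-1/2}\sum_{i=1}^n\bar G(\xi_i).$$

*Then $ES^4\le C$ uniformly. If $\delta\to0$ and $EG(\xi_1)^2/\delta\to\sigma^2$, then $S\xrightarrow{\mathcal L}N(0,\sigma^2)$. In that case $S$ is asymptotically independent of any standard Gaussian vector $X_n$ of fixed dimension that is jointly Gaussian with $\{\xi_i\}$ and has $\max_{1\le i\le n}|\operatorname{Cov}(X_n,\xi_i)|=O(n^{-b})$.*

PROOF. We begin with three facts.

First, the covariance matrices of $m$ distinct $\xi_i$ have eigenvalues bounded below, uniformly in the indices. Each is nonsingular, because $\rho(j)\to0$ makes the spectral measure atomless. Any sequence of index sets has a subsequence along which each difference of indices is constant or divergent. The matrices then converge to a block diagonal matrix with nonsingular blocks.

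Second, let $X,Y$ be jointly Gaussian with canonical correlations at most $\varrho\le\epsilon\le1$. Let $a(X)$ and $a'(Y)$ be square integrable, and suppose that $a$ has no Hermite terms of degree less than $q_0$. Then

$$|Ea(X)a'(Y)|\le\sum_{q\ge q_0}\varrho^q\|a_q\|_2\|a_q'\|_2\le(\varrho/\epsilon)^{q_0}\|a\|_{1+\epsilon}\|a'\|_{1+\epsilon},\tag{C.1}$$

where $a_q$ is the component of degree $q$. The last step uses Nelson's inequality $\sum_q\epsilon^q\|a_q\|_2^2\le\|a\|_{1+\epsilon}^2$ [18].

Third, Hölder's inequality gives

$$|EG(\xi_1)h_q(\xi_1)|\le C_{q,\epsilon}\,\delta^{1-\epsilon}.\tag{C.2}$$

For $q\ge Q$ we have $\sum_j|\rho(j)|^q<\infty$, and all moments are comparable within one chaos. So replacing $Q$ by a larger constant changes $S$ by $O(\delta^{1/4})$ in every $L^m$. We may therefore enlarge $Q$ when computing a given moment.

Fix $m$, and let $\psi$ take values in $[0,1]$. Choose $\kappa>0$ with $2m\kappa<\min(1/8,b/2)$. Put $L=n^\kappa$ and take $Q\ge m/(b\kappa)$. Expand $E[S^m\psi(X_n)]$ as a sum over $(i_1,\dots,i_m)$. Group the $m$ factors into clusters by linking indices at distance at most $L$. By the first fact, the canonical correlations between one cluster and the other variables, including $X_n$, are $O(L^{-b})$.

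If some cluster has a single factor, (C.1) with $q_0=Q$ bounds the expectation by $CL^{-bQ}\le Cn^{-m}$. These terms contribute $o(1)$ in total.

Otherwise there are $l\le m/2$ clusters, with products $\Pi_1,\dots,\Pi_l$. By (C.2) and Hölder's inequality, $\|\Pi_j\|_s\le C\delta n^\kappa$ for $s>1$ close enough to $1$. Repeated use of (C.1) with $q_0=0$ and small $\epsilon$ gives

$$\|\Pi_1\cdots\Pi_l\|_{1+\epsilon}\le C(\delta n^\kappa)^l.$$

There are $O(n^lL^m)$ index tuples with $l$ clusters. Those with $l<m/2$ therefore contribute $O((n\delta)^{-1/2}n^{2m\kappa})=o(1)$.

If $l=m/2$, all clusters are pairs. Tuples with two pairs within distance $\sqrt n$ contribute $O(n^{-1/2+2m\kappa})=o(1)$. For the other tuples, center the $\Pi_j$ one at a time and use (C.1) with $q_0=1$. This gives

$$E[\Pi_1\cdots\Pi_l\,\psi]=E\Pi_1\cdots E\Pi_l\,E\psi+O\big(n^{-b/2}(\delta n^\kappa)^l\big),$$

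and the errors contribute $o(1)$. Restoring the close pairs in the factorized sum also costs $o(1)$.

Thus, uniformly in $G$ and $\psi$, the odd moments are $o(1)$, while for even $m$,

$$E[S^m\psi(X_n)]=(m-1)!!\,\Sigma^{m/2}E\psi(X_n)+o(1),\qquad\Sigma=\frac1{n\delta}\sum_{|i-i'|\le L}E\bar G(\xi_i)\bar G(\xi_{i'}).$$

The diagonal part of $\Sigma$ is $E\bar G^2/\delta\le1$. The off-diagonal part is at most

$$\delta^{-1}\sum_{q\ge Q}\|G_q\|_2^2\sum_{j\ne0}|\rho(j)|^q$$

in absolute value, which is bounded. This proves $ES^4\le C$.

The inner sum tends to $0$ as $q\to\infty$. If $\delta\to0$, then $\|G_q\|_2^2=o(\delta)$ for each $q$, by (C.2). Hence $\Sigma\to\sigma^2$, and the method of moments, applied with the weight $\psi(X_n)$, finishes the proof. $\square$

LEMMA C.2. *In the setting of the proof of Theorem 5, $\tilde v_n$ converges in law, locally uniformly, to*

$$f(t_0)^{1/2}B(s)+\gamma\,\eta_r'(t_0)z_rs\quad\text{if }\gamma<\infty,\qquad\qquad\eta_r'(t_0)z_rs\quad\text{if }\gamma=\infty,$$

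*with $B$ and $z_r$ independent. If $R_nd_n\to0$, then $\sup_{1\le R\le R_n}R^{-1}\|\tilde v_n\|_{I_R}=O_P(1)$.*

PROOF. Write

$$F_n-F=\sum_{r\le q<Q}\eta_qZ_{n,q}+Y_n.$$

As in (C.2), $|\eta_q(t)-\eta_q(t')|\le C|F(t)-F(t')|^{1-\epsilon}$. Also, $F$ is Lipschitz near $t_0$.

*The Hermite terms.* By (12), $\|Z_{n,q}\|_2/a_n$ is at most a negative power of $n$ when $q>r$. The same holds for $q=r$ when $rd>2k/(2k+1)$. For small $\epsilon$, each such term contributes at most

$$CRd_n^{-\epsilon}|Z_{n,q}|/a_n=R\,o_P(1)$$

to $\|\tilde v_n\|_{I_R}$. When $rd\le2k/(2k+1)$, the term $q=r$ contributes $(\eta_r'(t_0)+o(1))\,sZ_{n,r}/a_n$, uniformly for $|s|\le R_n$.

*The remainder.* Divide the line into $\lfloor n^{3/4}\rfloor$ cells of equal $F$-mass $\delta_0$. Let $\bar Y_n$ interpolate $Y_n$ at the endpoints, linearly in $F$. Lemma C.1 gives

$$\|\bar Y_n(t)-\bar Y_n(t')\|_4\le C\big(|F(t)-F(t')|/n\big)^{1/2}\tag{C.3}$$

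at the endpoints, and therefore everywhere. The largest increment of $Y_n$ across a cell is thus $O_P(n^{3/16}n^{-7/8})$. Since $F_n$ is increasing, the oscillation of $Y_n$ inside a cell is at most twice that amount plus $O_P(\delta_0^{1-\epsilon})$, uniformly over cells. Hence

$$\|Y_n-\bar Y_n\|_\infty=O_P(n^{-11/16})=o_P(a_nd_n),$$

because $a_nd_n\ge n^{-2/3}$ for large $n$.

By (C.3) and Kolmogorov's chaining bound, the rescaled $\bar Y_n$ is tight, and its expected supremum on $I_R$ is at most $C(nd_n^{2k+1})^{-1/2}R^{1/2}$. Summing over dyadic $R$ proves the last assertion of the lemma.

If $\gamma=\infty$, then $nd_n^{2k+1}\to\infty$ and the remainder is negligible. If $\gamma<\infty$, then $nd_n^{2k+1}=1$. Lemma C.1, applied to linear combinations of indicators, identifies its limit as $f(t_0)^{1/2}B$.

*Independence.* Let $0<\gamma<\infty$, so that $rd<1$. Split $\{1,\dots,n\}$ into $K$ consecutive blocks of nearly equal length. The standardized block sums have a nonsingular limiting covariance matrix, that of fractional Gaussian noise. Their covariances with each $\xi_i$ are at most $n^{-d/2+o(1)}$. By Lemma C.1, the remainder is asymptotically independent of them.

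It remains to approximate $Z_{n,r}$ by a function of the block sums. Let $Z_n'$ be obtained from $Z_{n,r}$ by replacing $h_r(\xi_i)$ with the $r$th Wick power of the average over the block containing $i$. The $r$th Wick powers of jointly Gaussian $X$ and $Y$ have covariance $r!(EXY)^r$. So regular variation gives

$$\frac{E(Z_{n,r}-Z_n')^2}{s_n^2}\to\frac{\iint(\chi^r-2\chi_1^r+\chi_2^r)}{\iint\chi^r}.$$

Here $\chi(x,y)=|x-y|^{-d}$ on $[0,1]^2$, and $\chi_1,\chi_2$ are its block averages in one and in both variables. Since $\chi\in L^r$, both converge to $\chi$ in $L^r$ as $K\to\infty$. The right side therefore tends to $0$, which proves independence. $\square$
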